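# Generic Nakano vanishing by counting simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa and Schnell proved a sharp codimension bound for the cohomological support loci of $\Omega^p_X$, using mixed Hodge modules, the decomposition theorem and the Fourier–Mukai equivalence. We give a short proof, including sharpness, that uses none of these. The bound comes from counting the simplices of a fine triangulation of the Albanese variety that meet a fixed linear section. The same count proves their bounds for rank one local systems and for Hodge modules.

## 1. Introduction

All varieties are complex unless stated otherwise. We set $\dim\emptyset=-\infty$ and $\operatorname{codim}\emptyset=\infty$. For a coherent sheaf $\mathcal E$ on a smooth projective variety $X$, put
$$V^q(\mathcal E)=\{P\in \operatorname{Pic}^0(X): H^q(X,\mathcal E\otimes P)\ne0\}.$$
Write $L_\rho$ for the rank one local system with monodromy $\rho$. In $\operatorname{Char}(X)=\operatorname{Hom}(\pi_1X,\mathbb C^\times)$, put
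$$\Sigma^j(X)=\{\rho: H^j(X,L_\rho)\neq0\}.$$
Let $n=\dim X$ and let $a:X\to A$ be the Albanese map. Its *defect of semismallness* is
$$\delta=\max_{\ell\ge0}\,(2\ell+\dim A_\ell-n),\qquad A_\ell=\{y\in A:\dim a^{-1}(y)\ge\ell\}.$$

We reprove the generic vanishing theorem of Popa and Schnell in its geometric form and in its Hodge module form. These are Theorems 3.2, 3.5 and 3.1 of the arXiv version of [PS].

**Theorem A.** *Let $X$ be a smooth projective variety of dimension $n$.*

1. *For all $p,q$, one has $\operatorname{codim}V^q(\Omega^p_X)\ge|p+q-n|-\delta$.*
2. *Equality holds in (1) for some $p,q$.*
3. *For all $j$, one has $\operatorname{codim}\Sigma^j(X)\ge2(|j-n|-\delta)$.*

**Theorem B.** *Let $(\mathcal M,F)$ be the filtered $\mathscr D$-module underlying a mixed Hodge module on an abelian variety. Then $\operatorname{codim}V^i(\operatorname{gr}^F_k\mathcal M)\ge i$ for all $i,k$.*

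The linearity results of [PS] are separate statements, neither used nor reproved here.

### Earlier proofs

The subject begins with Green and Lazarsfeld [GL1], who proved the codimension bound for $\omega_X$.

- Popa and Schnell deduce Theorem B from Saito's vanishing theorem and Hacon's Fourier–Mukai criterion [Ha]. For Theorem A they add the decomposition theorem and Laumon's direct image formula. For A(3) they also use the structure theorems of Arapura and Simpson. Extensions to complex tori and to Higgs twists are in [PPS] and [Y].
- Schnell [Sch] proved that the degree $i$ support locus of any complex perverse sheaf on an abelian variety has codimension at least $2|i|$. This implies A(1) and A(3). It rests on his structure theory for holonomic $\mathscr D$-modules. Krämer and Weissauer [KW] proved vanishing for a generic character by Tannakian methods.
- Bhatt, Schnell and Scholze [BSS] gave a short proof of the weaker bound $|i|$, using Artin vanishing on the universal cover and duality for the Fourier–Mellin transform. To reach $2|i|$ they use hard Lefschetz for semisimple perverse sheaves. For A(1), one can instead apply generic vanishing to the quotients of $A$ supplied by the linearity theorem of [GL2].
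- Roy Choudhury and Shuddhodan [RS] recently obtained the bound $2|i|$ without hard Lefschetz, over base fields of any characteristic. They estimate the Betti numbers of pullbacks under multiplication by $N$, using Artin vanishing, T. Saito's characteristic cycles and index formula, transversal flags, and a recursion of Katz. They then pass to codimensions through a completed Fourier–Mellin transform.

### What is new

The statements are known. The contribution is the proof.

The growth estimate in Lemma 1 is that of [RS, Theorem 1.2], and the route from such an estimate to codimension bounds is also in [RS]. Here the estimate is proved by a direct count of simplices, with no Euler characteristics, perverse sheaves, transversality to strata, or induction. It gives the codimension bound immediately, because every character with values in a finite field $\mathbb F$ has order dividing $|\mathbb F^\times|$. Point counts of jump loci as a measure of codimension also appear in [BS] and [RS].

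Sharpness is proved with classical Hodge theory, by applying the same bound to an open subset of $X$. Thus all of Theorem A is obtained without Hodge modules, perverse sheaves, hard Lefschetz, or any structure theorem for support loci.

For Theorem B we replace Saito's vanishing theorem and the Fourier–Mukai criterion by Hodge–de Rham degeneration, which is itself one ingredient of that vanishing theorem.

## 2. Notation and classical facts

Let $A=\mathbb C^g/\Lambda$ be an abelian variety, let $\hat A=\operatorname{Pic}^0(A)$, and let $[N]:A\to A$ be multiplication by $N$. We use the classical topology, and omit pullbacks of line bundles and local systems from the notation.

A sheaf $\mathcal F$ of vector spaces is *constructible* if it has finite-dimensional stalks and is locally constant on the pieces of a finite partition into locally closed subvarieties. We write $\dim\mathcal F$ for the dimension of its support.

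Besides standard sheaf theory and algebraic geometry, including resolution of singularities in §5, Theorem A uses four facts.

**(F1) Triangulation** ([Hi], [KS, §8.1]). Given such a partition, $A$ has a finite triangulation in which each piece is a union of open simplices. A sheaf that is constant on the open simplices is the same as a family of stalks $\mathcal F_\sigma$ with compatible maps $\mathcal F_\sigma\to\mathcal F_\tau$, for $\sigma$ a face of $\tau$. It is locally constant on a piece exactly when these maps are invertible for $\sigma,\tau$ in that piece. Its cohomology is computed by the simplicial cochain complex, with terms $\bigoplus_{\dim\sigma=j}\mathcal F_\sigma$.

**(F2) Artin vanishing** ([SGA4, XIV 3.2], [La, Theorem 3.1.13]). If $\mathcal F$ is constructible on an affine variety $U$, then $H^j(U,\mathcal F)=0$ for $j>\dim\mathcal F$.

**(F3) Lang–Weil** ([LW]). A scheme of finite type and dimension $e\geq0$ over a finite field has at least $\frac12|\mathbb F|^e$ points over infinitely many finite extensions $\mathbb F$.

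**(F4) Hodge theory for unitary line bundles** (see [GL1]). The map $\rho\mapsto P_\rho=L_\rho\otimes\mathcal O_A$ is an isomorphism of real Lie groups $\operatorname{Hom}(\Lambda,U(1))\to\hat A$. For $\rho$ unitary and any smooth projective variety $X$ mapping to $A$, the spectral sequence
$$H^q(X,\Omega^p_X\otimes P_\rho)\Rightarrow H^{p+q}(X,L_\rho)$$
degenerates at $E_1$. Moreover, $H^q(X,P_\rho^{-1})$ is the complex conjugate of $H^0(X,\Omega_X^q\otimes P_\rho)$.

## 3. The count

**Lemma 1.** *Let $\mathcal F$ be a constructible sheaf on $A$ with coefficients in a finite field, with $\dim\mathcal F\le d$. For each $i\ge1$,*
$$\dim H^{d+i}(A,[N]^*\mathcal F)=O(N^{2g-2i})\qquad(N\to\infty).$$

*Proof.* Fix a projective embedding of $A$, and let $Y$ be the intersection of $A$ with $i$ general hyperplanes. It is a compact manifold of real dimension $2g-2i$, empty if $i>g$, and it does not depend on $N$.

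Put $\mathcal G=[N]^*\mathcal F$, so $\dim\mathcal G\le d$. The complement of $Y$ is a union of $i$ affine open sets with affine intersections. By (F2) and Mayer–Vietoris,
$$H^{d+i}(A\setminus Y,\mathcal G)=0.$$

Fix a triangulation adapted to $\mathcal F$ and lift it through the covering map $[N]$. Let $B$ be the subcomplex of lifted closed simplices that miss $Y$. The restriction $H^{d+i}(A,\mathcal G)\to H^{d+i}(B,\mathcal G)$ factors through $A\setminus Y$, so it is zero. Hence $H^{d+i}(A,\mathcal G)$ is a quotient of $H^{d+i}(A,B;\mathcal G)$. This relative group is computed by cochains on the simplices not in $B$. The stalks of $\mathcal G$ are stalks of $\mathcal F$, so it suffices to show that only $O(N^{2g-2i})$ lifted closed simplices meet $Y$.

Use the flat metric. Choose a lift $\tilde\sigma\subset\mathbb C^g$ of each of the finitely many original closed simplices. These lifts lie in a ball of some radius $r$ about $0$. The simplices lifted through $[N]$ are the sets $x+\tilde\sigma/N$ in $A$, where $x$ is an $N$-torsion point. If such a simplex meets $Y$, then $x$ is within $r/N$ of $Y$. Now $Y$ is covered by $O(N^{2g-2i})$ balls of radius $1/N$, and a ball of radius $(r+1)/N$ contains a bounded number of $N$-torsion points. ∎

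For a sheaf or complex $K$ of complex vector spaces on $A$, put
$$\Sigma^j(K)=\{\rho\in\operatorname{Char}(A):H^j(A,K\otimes L_\rho)\ne0\}\subset(\mathbb C^\times)^{2g}.$$

**Proposition 2.** *If $\mathcal F$ is a constructible sheaf of complex vector spaces on $A$ with $\dim\mathcal F\le d$, then $\Sigma^j(\mathcal F)$ is Zariski closed of codimension at least $2(j-d)$.*

*Proof.* By (F1), after choosing bases, $\mathcal F$ is given by finitely many matrices $\mathcal F_\sigma\to\mathcal F_\tau$. Let $R\subset\mathbb C$ be a finitely generated subring containing their entries, and the entries of the inverses of those that are invertible. Any homomorphism from $R$ to a field $\kappa$ gives a sheaf $\mathcal F_\kappa$. It has the same support as $\mathcal F$ and is constructible for the same partition.

Trivialize $L_\rho$ on each simplex by choosing a lift of that simplex to $\mathbb C^g$. Tensoring with $L_\rho$ then multiplies the matrix $\mathcal F_\sigma\to\mathcal F_\tau$ by $\rho(\lambda_{\sigma\tau})$, where $\lambda_{\sigma\tau}\in\Lambda$ does not depend on $\rho$. So the cochain complexes of all the sheaves $\mathcal F_\kappa\otimes L_\rho$, for $\rho:\Lambda\to\kappa^\times$, are specializations of one complex $(C^\bullet,\partial)$ of finite free $R[\Lambda]$-modules. Nonvanishing of $H^j$ is the condition
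$$\operatorname{rank}\partial^{j-1}+\operatorname{rank}\partial^j<\operatorname{rank}C^j .$$
It defines a closed subset $Z\subset\operatorname{Spec}R[\Lambda]$ whose base change along $R\subset\mathbb C$ is $\Sigma^j(\mathcal F)$.

We may assume that $i=j-d\ge1$ and that $\Sigma^j(\mathcal F)$ is nonempty, of dimension $e$. The fibres of $Z$ over a dense open subset of $\operatorname{Spec}R$ have dimension $e$. Choose a closed point of that subset. Its residue field $\kappa$ is finite.

Let $\mathbb F$ be a finite extension of $\kappa$, and put $N=|\mathbb F|-1$. Every character $\rho:\Lambda\to\mathbb F^\times$ factors through $\Lambda/N\Lambda$. The regular representation of $\Lambda/N\Lambda$ over $\mathbb F$ is the direct sum of these characters, so $[N]_*\mathbb F=\bigoplus_\rho L_\rho$. The projection formula and Lemma 1 give
$$\#Z_\kappa(\mathbb F)\le\sum_\rho\dim_{\mathbb F}H^j(A,\mathcal F_{\mathbb F}\otimes L_\rho)=\dim_\kappa H^j(A,[N]^*\mathcal F_\kappa)=O(|\mathbb F|^{2g-2i}).$$
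By (F3), $e\le2g-2i$. ∎

We pass to line bundles in the usual way, by restricting to unitary characters. Put
$$\Sigma^j_u(K)=\{P_\rho:\rho\in\Sigma^j(K)\text{ unitary}\}\subset\hat A.$$

**Corollary 3.** *Let $K$ be a bounded complex on $A$ with constructible cohomology sheaves, and suppose that $\dim\mathcal H^b(K)\le w-b$ for all $b$.*

*(a) The Zariski closure of $\Sigma^j(K)$ has codimension at least $2(j-w)$.*

*(b) Every irreducible locally closed subvariety $W\subset\hat A$ contained in $\Sigma^j_u(K)$ has codimension at least $j-w$.*

*Proof.* The hypercohomology spectral sequence gives $\Sigma^j(K)\subset\bigcup_b\Sigma^{j-b}(\mathcal H^bK)$. So (a) follows from Proposition 2.

For (b), the smooth locus of $W$ corresponds to a real submanifold $M\subset U(1)^{2g}$ of dimension $2\dim W$. Let $\overline M$ be its Zariski closure in $(\mathbb C^\times)^{2g}$. Some $x\in M$ is a smooth point of $\overline M$. The complex space $T_x\overline M$ contains $T_xM+\sqrt{-1}\,T_xM$, and this sum is direct because $U(1)^{2g}$ is totally real. Therefore $2\dim W\le\dim\overline M\le2g-2(j-w)$, by (a). ∎

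## 4. Proof of Theorem A(1) and A(3)

Let $U\subset X$ be Zariski open and let $E$ be a rank one local system on $U$. The complex $K=R(a|_U)_!E$ has constructible cohomology sheaves, and
$$H^j(A,K\otimes L_\rho)=H^j_c(U,E\otimes L_\rho).$$
The stalk of $\mathcal H^b(K)$ at $y$ is $H^b_c(U\cap a^{-1}(y),E)$. It vanishes unless $b\ge0$ and $y\in A_\ell$, where $\ell=\lceil b/2\rceil$. Since $\dim A_\ell\le n+\delta-2\ell\le n+\delta-b$, we conclude:

$$\text{Corollary 3 applies to }R(a|_U)_!E\text{ with }w=n+\delta.\tag{$*$}$$

Take $U=X$. Since $H_1(X,\mathbb Z)/\text{torsion}=\Lambda$, the group $\operatorname{Char}(X)$ is a finite union of cosets of $\operatorname{Char}(A)$. Let $E$ run through representatives of these cosets. Corollary 3(a) gives $\operatorname{codim}\Sigma^j(X)\ge2(j-n-\delta)$. Poincaré duality identifies $\Sigma^j(X)$ with $\Sigma^{2n-j}(X)$ by inversion. This proves A(3).

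Now take $E=\mathbb C$ and identify $\operatorname{Pic}^0(X)$ with $\hat A$. By (F4),
$$\Sigma_u^j(Ra_*\mathbb C)=\bigcup_{p+q=j}V^q(\Omega_X^p).\tag{$**$}$$
Corollary 3(b) gives $\operatorname{codim}V^q(\Omega^p_X)\ge p+q-n-\delta$. Serre duality identifies $V^q(\Omega^p_X)$ with $V^{n-q}(\Omega_X^{n-p})$ by inversion. This proves A(1). ∎

## 5. Proof of Theorem A(2)

We produce cohomology on a subvariety $T\subset X$ that realizes $\delta$, and lift it to $X$ by applying $(*)$ to $X\setminus T$.

**Step 1: the subvariety.** Choose $\ell$ and an irreducible component $S$ of $A_\ell$, of dimension $s$, with $2\ell+s=n+\delta$. Some irreducible component $T$ of $a^{-1}(S)$ maps onto $S$ with general fibre of dimension $\ell'\ge\ell$. Then $S\subset A_{\ell'}$, so $\ell'=\ell$ by the definition of $\delta$. Put $m=\dim T=\ell+s$.

Choose projective resolutions $S'\to S$ and $T'\to T$ such that $T'\to S$ factors through a surjection $T'\to S'$. We may arrange that $T'\to T$ is an isomorphism over a dense open set $T^\circ$, and that $D=T'\setminus T^\circ$ is a simple normal crossing divisor, possibly empty.

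**Step 2: there are an integer $c\geq 0$ and an irreducible closed $W\subset\hat A$ such that $\operatorname{codim}W\le c$ and $H^c(S',\omega_{S'}\otimes P)\ne0$ for all $P\in W$.**

This is a standard depth argument. Cohomology and base change for the Poincaré bundle give a perfect complex $G$ on $\hat A$ whose derived fibre at $P$ is $R\Gamma(S',\omega_{S'}\otimes P)$. No derived fibre of $G$ has cohomology in negative degrees. Also $G\ne0$, since $H^s(S',\omega_{S'})\neq0$.

Let $W$ be an irreducible component of the support of $G$, with codimension $e$, generic point $\eta$, and residue field $\kappa$ at $\eta$. The modules $H^b=H^b(G_\eta)$ have finite length over a regular local ring of dimension $e$. Let $H^u$ and $H^c$ be the first and last nonzero ones. In the spectral sequence
$$\operatorname{Tor}_t(H^b,\kappa)\Rightarrow H^{b-t}(G_\eta\otimes^{\mathbf L}\kappa),$$
the corner terms $\operatorname{Tor}_e(H^u,\kappa)$ and $H^c\otimes\kappa$ survive.

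The first is the socle of $H^u$, by the Koszul resolution of $\kappa$, so it is nonzero. This forces $u-e\ge0$, and hence $c\ge e$. The second is nonzero by Nakayama's lemma. By semicontinuity, $H^c(S',\omega_{S'}\otimes P)\neq0$ for all $P\in W$.

**Step 3: with $j=m+\ell+c=n+\delta+c$, one has $H^j(T,L_\rho)\ne0$ for every unitary $\rho$ with $P=P_\rho\in W$.**

By Serre duality and the conjugation in (F4), Step 2 says that $H^0(S',\Omega_{S'}^{s-c}\otimes P)\ne0$. Pullback of forms under $T'\to S'$ is injective, so $H^0(T',\Omega_{T'}^{s-c}\otimes P)\ne0$. Since $m-(s-c)=\ell+c$, the same two dualities on $T'$ give $H^{\ell+c}(T',\omega_{T'}\otimes P)\ne0$. By the degeneration in (F4), the inclusion of complexes
$$\omega_{T'}\otimes P\,[-m]\hookrightarrow\Omega^\bullet_{T'}\otimes P$$
therefore induces a nonzero map to $H^j(T',L_\rho)$.

For degree reasons, this inclusion factors through the subcomplex of forms whose pullback to each component of $D$ is zero. That subcomplex resolves the extension by zero of $L_\rho|_{T^\circ}$. Indeed, $D$ is locally a union of coordinate hyperplanes, and the radial homotopy of the Poincaré lemma commutes with restriction to them.

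So $H^j_c(T^\circ,L_\rho)\to H^j(T',L_\rho)$ is nonzero. This map factors through $H^j(T,L_\rho)$, which proves the claim.

**Step 4: lifting to $X$.** Let $V=\bigcup_{p+q=j}V^q(\Omega^p_X)$, a closed subset of $\hat A$. Consider the exact sequence
$$H^j(X,L_\rho)\to H^j(T,L_\rho)\to H^{j+1}_c(X\setminus T,L_\rho).$$
For $P_\rho\in W\setminus V$, the first group is zero by $(**)$ and the second is nonzero by Step 3. Hence the third is nonzero.

If $W\setminus V$ were nonempty, then $(*)$ for $U=X\setminus T$ and Corollary 3(b) would give
$$\operatorname{codim}W\ge j+1-n-\delta=c+1,$$
contrary to Step 2. Thus $W\subset V^q(\Omega^p_X)$ for some $p,q$ with $p+q=j$. For this pair,
$$\operatorname{codim}V^q(\Omega_X^p)\le c=p+q-n-\delta,$$
so equality holds in A(1). ∎

## 6. Proof of Theorem B

We use the following properties of Hodge modules.

- A mixed Hodge module has a finite weight filtration whose quotients, with the induced filtration $F$, are polarizable pure Hodge modules.
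- The de Rham complex $K=\operatorname{DR}(\mathcal M)$, placed in degrees $-g,\dots,0$, is perverse. In particular $\dim\mathcal H^b(K)\le-b$.
- For a polarizable pure Hodge module with real coefficients on a projective manifold, the spectral sequence of $(\operatorname{DR}\mathcal M,F)$ degenerates at $E_1$. This is [Sa, Théorème 5.3.1] for the map to a point. See [PPS, §1] on real coefficients.

The conclusion of Theorem B is stable under extensions of coherent sheaves. So we may assume that the Hodge module $M$ is pure and polarized, and extend its coefficients to $\mathbb R$.

Let $\rho$ be unitary. Tensor $M$ with the real rank two local system underlying $L_\rho$, equipped with its flat inner product and Hodge type $(0,0)$. The result is locally isomorphic to $M\oplus M$, polarization included. It is therefore a polarized Hodge module, because the defining conditions [Sa, §§5.1–5.2] are local. Its filtered $\mathscr D$-module has $\mathcal M\otimes P_\rho$ as a direct summand, so degeneration gives
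$$H^i(A,\operatorname{gr}^F_k\operatorname{DR}(\mathcal M)\otimes P_\rho)\cong\operatorname{gr}^F_kH^i(A,K\otimes L_\rho).$$
In particular, the left side vanishes when $P_\rho\notin\Sigma^i_u(K)$.

We now induct on $k$, borrowing from [PS, Lemma 9.1] the idea of using the triviality of $\Omega^1_A$. The induction starts because $\operatorname{gr}_k^F\mathcal M=0$ for $k\ll0$.

The complex $\operatorname{gr}^F_{k-g}\operatorname{DR}(\mathcal M)$ has $\operatorname{gr}^F_k\mathcal M$ in degree $0$. For $1\le t\le g$, its term in degree $-t$ is a sum of copies of $\operatorname{gr}^F_{k-t}\mathcal M$. Let $Q$ be its quotient by the degree $0$ term. The exact sequence
$$H^{i-1}(A,Q\otimes P)\to H^i(A,\operatorname{gr}^F_k\mathcal M\otimes P)\to H^i(A,\operatorname{gr}^F_{k-g}\operatorname{DR}(\mathcal M)\otimes P)$$
shows that
$$V^i(\operatorname{gr}^F_k\mathcal M)\subset V'\cup\Sigma^i_u(K),\qquad V'=\bigcup_{t=1}^gV^{i+t-1}(\operatorname{gr}^F_{k-t}\mathcal M).$$
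The closed set $V'$ has codimension at least $i$ by induction. The locally closed set $V^i(\operatorname{gr}^F_k\mathcal M)\setminus V'$ has codimension at least $i$ by Corollary 3(b) with $w=0$. ∎

Popa and Schnell also phrase Theorem B as saying that the Fourier–Mukai transform of $\operatorname{gr}^F_k\mathcal M$ is a perverse coherent sheaf. This follows from [Ka, Proposition 4.3]: by base change, the transform is locally a complex of free modules in nonnegative degrees, and its $i$-th cohomology sheaf is supported in $V^i(\operatorname{gr}^F_k\mathcal M)$.
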